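\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Joint distribution of maximal crossing and nesting of Poissonized random matchings: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Jenkins [\textit{Ann. Probab.} \textbf{41} (2013) 4359--4406] proved that the maximal crossing and the maximal nesting of a Poissonized random matching are asymptotically independent, and they found the first correction term. Their proof is a third order Riemann--Hilbert analysis of discrete orthogonal polynomials. We give a short proof which starts from an exact formula: the joint distribution function is a Fredholm determinant on two circles with an elementary kernel. The asymptotic analysis then needs only Taylor's formula, Hadamard's inequality and the Schwarz lemma. It also improves the error from $O(t^{-1})$ to $O(t^{-4/3})$ once the rounding to integers is taken into account.
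\end{abstract}

\section{Introduction}

Let $M$ be a complete matching of $\{1,\dots,2n\}$, that is, a partition of this set into $n$ pairs. Pairs $(i_1,j_1),\dots,(i_r,j_r)$ of $M$ form an \emph{$r$-crossing} if $i_1<\dots<i_r<j_1<\dots<j_r$, and an \emph{$r$-nesting} if $i_1<\dots<i_r<j_r<\dots<j_1$. The maximal crossing and the maximal nesting of $M$ are the largest values of $r$ for which these patterns occur. Choose $n$ from the Poisson distribution with mean $t^2/2$, then choose $M$ uniformly, and call the two statistics $\CR_t$ and $\NE_t$. Put
\[
\widetilde\CR_t:=\frac{\CR_t-t}{2^{-1}t^{1/3}},\qquad
\widetilde\NE_t:=\frac{\NE_t-t}{2^{-1}t^{1/3}}.
\]

Chen, Deng, Du, Stanley and Yan \cite{CDDSY} showed that $\CR_t$ and $\NE_t$ have a symmetric joint law. By the work of Baik and Rains \cite{BR} on involutions, each of the scaled variables converges in distribution to the GOE Tracy--Widom law \cite{TW},
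\[
F(x)=\exp\Big[-\frac12\int_x^\infty\big(q(s)+(s-x)q(s)^2\big)\,ds\Big].
\]
Here $q$ solves $q''=sq+2q^3$ with $q(s)\sim\Ai(s)$ as $s\to+\infty$. The only property of $F$ that we use is the formula of Sasamoto, proved by Ferrari and Spohn \cite[Proposition 1]{FS}:
\begin{equation}\label{eq:FS}
F(x)=\det\big(I-\Ai(x+u+v)\big)_{L^2(0,\infty)}.
\end{equation}

\subsection{Joint distribution}

For $x\in\mathbb R$ set
\begin{equation}\label{eq:xt}
x_t:=\frac{2\lfloor t+2^{-1}xt^{1/3}\rfloor+1-2t}{t^{1/3}},
\qquad\text{so that}\quad |x_t-x|\le t^{-1/3}.
\end{equation}

\begin{thm}\label{thm:main}
Fix $L>0$. As $t\to\infty$, uniformly for $x,x'\ge -L$,
\begin{align}
\Prob\{\widetilde\CR_t\le x,\ \widetilde\NE_t\le x'\}
-\Prob\{\widetilde\CR_t\le x\}\,\Prob\{\widetilde\NE_t\le x'\}
&=\frac{F'(x_t)F'(x'_t)}{t^{2/3}}+O(t^{-4/3})\label{eq:sharp}\\
&=\frac{F'(x)F'(x')}{t^{2/3}}+O(t^{-1}).\label{eq:BJ}
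\end{align}
\end{thm}

The expansion \eqref{eq:BJ} is the main theorem of Baik and Jenkins \cite[Theorem 1.1]{BJ}.\footnote{In the statement in \cite{BJ} the two marginal probabilities are printed with strict inequalities. The relation proved in Section 7 of that paper has weak inequalities, as here. The distinction matters only when $t+2^{-1}xt^{1/3}$ or $t+2^{-1}x't^{1/3}$ is an integer.} They ask whether its error term can be lowered to $O(t^{-4/3})$. Formula \eqref{eq:sharp} shows that it can, provided that the densities are evaluated at $x_t$ and $x'_t$. This proviso is needed in general, because $x_t-x$ oscillates with amplitude $t^{-1/3}$.

The present paper concerns this theorem only. For expansions of the marginal distributions, see \cite{BJ,Bor23}.

\subsection{A Fredholm determinant for the discrete symbol}

For integers $j,k\ge0$ let $m:=j+k+1$. Like \cite{BJ}, we start from the following formula of \cite[Section 5]{CDDSY}, which rests on Grabiner's enumeration of walks in an alcove \cite{Gr}:
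\begin{equation}\label{eq:CDDSY}
e^{t^2/2}\,\Prob\{\CR_t\le k,\ \NE_t\le j\}
=\det\bigg[\frac1m\sum_{l=0}^{2m-1}\sin\frac{\pi la}{m}\,\sin\frac{\pi lb}{m}\,e^{2t\cos(\pi l/m)}\bigg]_{a,b=1}^{j}.
\end{equation}
This is a Toeplitz minus Hankel determinant with a discrete symbol. We convert it into a Fredholm determinant. For a kernel $K$ on a measure space $(X,\sigma)$, such a determinant always means the series
\[
\det(I-K)_X:=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{X^n}\det[K(u_a,u_b)]_{a,b=1}^n\prod_{a}d\sigma(u_a).
\]
Let $\Sigma_r$ be the circle $|z|=r$ with the uniform probability measure $d\omega(z)=dz/(2\pi iz)$, and set
\[
f_j(z):=z^{2j+2}e^{t(z^{-1}-z)},\qquad \tilde f_k(w):=\frac{f_k(w)}{1-w^{2m}}.
\]

\begin{prop}\label{prop:exact}
Let $0<\rho<r<1$. Then
\begin{equation}\label{eq:exact}
\Prob\{\CR_t\le k,\ \NE_t\le j\}=\det(I-K)_{\Sigma_r\cup\Sigma_\rho},\qquad
K=\begin{pmatrix}
\dfrac{f_j(z)}{1-zz'}&\dfrac{f_j(z)}{z+w'}\\[3mm]
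-\dfrac{\tilde f_k(w)}{w+z'}&\dfrac{\tilde f_k(w)}{1-ww'}
\end{pmatrix},
\end{equation}
where $z,z'\in\Sigma_r$ and $w,w'\in\Sigma_\rho$. Moreover,
\begin{equation}\label{eq:marg}
\Prob\{\NE_t\le j\}=\det\Big(I-\frac{f_j(z)}{1-zz'}\Big)_{\Sigma_r},\qquad
\Prob\{\CR_t\le k\}=\det\Big(I-\frac{f_k(w)}{1-ww'}\Big)_{\Sigma_\rho}.
\end{equation}
\end{prop}

The form of Theorem~\ref{thm:main} is visible in \eqref{eq:exact}. When $j,k\approx t$, both weights concentrate near the point $1$. There the diagonal blocks of $K$ are almost singular and produce the marginals. The off-diagonal blocks are almost of rank one and produce the correction.

We now compare this route with earlier work. In \cite{BJ}, the logarithm of \eqref{eq:CDDSY} is expressed through iterated integrals of the values at $0$ of discrete orthogonal polynomials. Three terms of the asymptotics of these values are computed from a Riemann--Hilbert problem with two Painlev\'e II parametrices. Nothing from that analysis is used here.

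Three ingredients of our proof are borrowed. First, Baik and Liu \cite{BL} wrote a discrete measure as a continuous one plus a contour integral. This gave them a Fredholm determinant for the \emph{ratio} of a discrete Toeplitz or Hankel determinant to the continuous one, with a kernel built from orthogonal polynomials. We use the same splitting. Second, for continuous symbols Basor and Ehrhardt \cite[Proposition 4.1]{BE} proved a Toeplitz minus Hankel version of the Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO}. Lemma~\ref{lem:cont} below is a form of their result. We derive it from the known average of a product of characteristic polynomials over the symplectic group \cite{CFKRS,BG}; see \cite{BC,BM} for the link between such averages and identities of this type. Third, Bornemann \cite{Bor10} treated the two extreme eigenvalues of GUE by means of a block determinant whose off-diagonal blocks are asymptotically of rank one.

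What appears to be new is Proposition~\ref{prop:exact}. It comes from applying the continuous identity to every term of the split determinant, and it removes the orthogonal polynomials from the asymptotic problem.

\subsection{Organization of paper}

Section~\ref{sec:exact} proves Proposition~\ref{prop:exact}. Section~\ref{sec:airy} introduces the rescaled kernel and compares it with its limit. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the limiting determinant is evaluated in Section~\ref{sec:model}. Apart from \eqref{eq:FS} and \eqref{eq:CDDSY}, only textbook facts are used.

\section{Proof of Proposition~\ref{prop:exact}}\label{sec:exact}

All Fredholm series in this paper, and all limits taken in them, are controlled by the following standard estimate; compare \cite[Section 3.4]{AGZ}.

\begin{lemma}\label{lem:had}
Let $g,h>0$ and $R:=\int gh\,d\sigma<\infty$. Suppose that $|K(u,v)|$ and $|\tilde K(u,v)|$ are at most $g(u)h(v)$, and that $|K(u,v)-\tilde K(u,v)|\le\delta\,g(u)h(v)$. Then the $n$th term of either Fredholm series is at most $n^{n/2}R^n/n!$ in modulus, and
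\[
|\det(I-K)-\det(I-\tilde K)|\le\delta\sum_{n\ge1}\frac{n^{1+n/2}R^n}{n!}.
\]
\end{lemma}

\begin{proof}
Extract $g(u_a)$ from row $a$ and $h(u_b)$ from column $b$, and apply Hadamard's inequality. For the difference, replace the rows one at a time.
\end{proof}

We write $\Delta(u)=\prod_{a<b}(u_b-u_a)$ for the Vandermonde determinant and
\begin{equation}\label{eq:cauchy}
C(u):=\det\Big[\frac1{1-u_au_b}\Big]=\frac{\Delta(u)^2}{\prod_{a,b}(1-u_au_b)}
\end{equation}
for the Cauchy determinant. Let $d\mu(\lambda)=\frac1{2\pi}\sqrt{4-\lambda^2}\,d\lambda$ on $[-2,2]$. The Chebyshev polynomials
\[
U_n(z+z^{-1})=\frac{z^{-n-1}-z^{n+1}}{z^{-1}-z},\qquad n\ge0,
\]
are monic and orthonormal for $\mu$. In particular $\Delta(u)=\det[U_{b-1}(u_a)]$. We define $U_n$ for $n<0$ by the same formula, so that $U_{-1}=0$. We also note that
\begin{equation}\label{eq:jouk}
\Delta(y)=\prod_{l}a_l^{1-N}\prod_{l<l'}(a_l-a_{l'})(1-a_la_{l'})
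\qquad\text{if } y_l=a_l+a_l^{-1},\ 1\le l\le N.
\end{equation}

\subsection{The continuous weight}

For $a=(a_1,\dots,a_N)$ and an integer $q\ge1$, set
\[
D_q(t;a):=\frac1{q!}\int\Delta(\lambda)^2\prod_{i=1}^q\Big[e^{t\lambda_i}\prod_{l=1}^N(1-a_l\lambda_i+a_l^2)\Big]d\mu(\lambda_i).
\]
Set $D_0:=1$, and $D_q:=0$ for $q<0$.

\begin{lemma}\label{lem:cont}
Let $|a_l|<r<1$ for all $l$, and let $\psi(z):=e^{tz}\prod_l(1-a_lz)$. For every $q\in\mathbb Z$,
\begin{equation}\label{eq:cont}
D_q(t;a)=\frac{e^{t^2/2-t\sum_la_l}}{\prod_{l\le l'}(1-a_la_{l'})}\,
\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{\Sigma_r^p}C(z)\prod_{i=1}^pz_i^{2q+2}\frac{\psi(z_i)}{\psi(1/z_i)}\,d\omega(z_i).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $t=0$ and $N\ge2|q|$. Both sides are continuous in $a$, so we may take the $a_l$ distinct and nonzero. With $y_l=a_l+a_l^{-1}$ we have Christoffel's formula
\begin{equation}\label{eq:chris}
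D_q(0;a)=\prod_la_l^{q}\cdot\frac{\det[U_{q+i-1}(y_l)]_{l,i=1}^N}{\Delta(y)}.
\end{equation}
Indeed, for $q\ge0$ the integrand of $D_q$ is $\prod_la_l^q\cdot\Delta(\lambda)\Delta(\lambda,y)/\Delta(y)$. By antisymmetry we may replace $\Delta(\lambda)/q!$ by $\prod_iU_{i-1}(\lambda_i)$. Integration then turns the first $q$ rows of $\Delta(\lambda,y)$, written in the basis $U_n$, into the first $q$ unit vectors. For $q<0$ the column $i=-q$ in \eqref{eq:chris} vanishes, so both sides are zero.

Let $e_i(z)=z^{N-i}$. Then
\[
a_l^{q+N-1}U_{q+i-1}(y_l)=\frac{e_i(a_l)-a_l^{2q+2N}e_i(1/a_l)}{1-a_l^2},
\qquad \det[e_i(a_l)]=\prod_{l<l'}(a_l-a_{l'}).
\]
Hence \eqref{eq:jouk} and \eqref{eq:chris} give
\[
D_q(0;a)\prod_{l\le l'}(1-a_la_{l'})=\frac{\det\big[e_i(a_l)-a_l^{2q+2N}e_i(1/a_l)\big]}{\det[e_i(a_l)]}.
\]
This ratio is the same for every basis $e_1,\dots,e_N$ of the polynomials of degree less than $N$. Take $e_i(z)=\Pi(z)/(z-a_i)$, where $\Pi(z):=\prod_l(z-a_l)=z^N\psi(1/z)$. Then $e_i(a_l)=\delta_{li}\Pi'(a_l)$ and $e_i(1/a_l)=a_l^{1-N}\psi(a_l)/(1-a_la_i)$. The ratio becomes
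\[
\det\Big[\delta_{li}-\frac{c_l}{1-a_la_i}\Big],\qquad c_l:=\frac{a_l^{2q+N+1}\psi(a_l)}{\Pi'(a_l)}.
\]
The function $z^{2q+1}\psi(z)/\psi(1/z)=z^{2q+N+1}\psi(z)/\Pi(z)$ has poles only at the $a_l$, with residues $c_l$. Evaluating the integrals in \eqref{eq:cont} by residues therefore gives the expansion of the last determinant in principal minors. This proves \eqref{eq:cont} under our assumption.

In the general case, append $N'$ parameters equal to $-t/N'$ to the list $a$, apply the case just proved, and let $N'\to\infty$. The new parameters multiply $\prod_l(1-a_lz)$ by $(1+tz/N')^{N'}\to e^{tz}$. They multiply the weight in $D_q$ by $(1+t\lambda/N'+t^2/N'^2)^{N'}\to e^{t\lambda}$, and the prefactor by
\[
(1-t^2/N'^2)^{-N'(N'+1)/2}\prod_l(1+ta_l/N')^{-N'}\longrightarrow e^{t^2/2-t\sum_la_l}.
\]
The first two limits are locally uniform, and the series converges to the one in \eqref{eq:cont} by Lemma~\ref{lem:had}.
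\end{proof}

\subsection{The discrete weight}

Let $G$ denote the determinant in \eqref{eq:CDDSY}, and let $\nu:=\frac1m\sum_{l=0}^{2m-1}\sin^2(\pi l/m)\,\delta_{2\cos(\pi l/m)}$. Since $\sin a\theta=\sin\theta\,U_{a-1}(2\cos\theta)$, Andr\'eief's identity gives
\begin{equation}\label{eq:G}
G=\det\Big[\int U_{a-1}U_{b-1}\,e^{t\lambda}\,d\nu\Big]_{a,b=1}^j
=\frac1{j!}\int\Delta(\lambda)^2\prod_{i=1}^je^{t\lambda_i}\,d\nu(\lambda_i).
\end{equation}
For an entire function $\varphi$, write $H(w):=-\frac12(w-w^{-1})^2\varphi(w+w^{-1})=\sum_nH_nw^n$, and note that $H_n=H_{-n}$. The integral $\int\varphi\,d\mu$ is the mean of $H$ over the unit circle, namely $H_0$. The integral $\int\varphi\,d\nu$ is its mean over the $2m$th roots of unity, namely $H_0+2\sum_{n\ge1}H_{-2mn}$. Summing a geometric series, we obtain
\begin{equation}\label{eq:split}
\int\varphi\,d\nu=\int\varphi\,d\mu-\int_{\Sigma_\rho}\varphi(w+w^{-1})\,\frac{(1-w^2)^2w^{2m-2}}{1-w^{2m}}\,d\omega(w).
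\end{equation}

Apply \eqref{eq:split} in each variable of \eqref{eq:G}, and collect the $\binom jn$ equal terms in which $n$ variables $y_l=w_l+w_l^{-1}$ come from the circle. As $y_l-\lambda=w_l^{-1}(1-w_l\lambda+w_l^2)$, the remaining integral is again of the form $D_q$:
\[
G=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\Sigma_\rho^n}\Delta(y)^2\,D_{j-n}(t;w_1,w_1,\dots,w_n,w_n)
\prod_{l=1}^n\frac{(1-w_l^2)^2\,w_l^{2m-2-2(j-n)}\,e^{ty_l}}{1-w_l^{2m}}\,d\omega(w_l).
\]
The terms with $n>j$ are zero. We insert Lemma~\ref{lem:cont} in all terms. For the doubled list, the prefactor in \eqref{eq:cont} is
\[
e^{t^2/2}\prod_le^{-2tw_l}(1-w_l^2)^{-3}\prod_{l<l'}(1-w_lw_{l'})^{-4}.
\]
By \eqref{eq:jouk} and \eqref{eq:cauchy}, its product with $\Delta(y)^2$ and the last product in $G$ is $e^{t^2/2}C(w)\prod_l\tilde f_k(w_l)$. (The power of $w_l$ is $2m-2-2(j-n)+2-2n=2k+2$.) The weight in \eqref{eq:cont} is
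\[
z^{2(j-n)+2}\frac{\psi(z)}{\psi(1/z)}=z^{2j+2}e^{t(z-z^{-1})}\prod_l\Big(\frac{1-zw_l}{z-w_l}\Big)^2.
\]
After the substitution $z_i\mapsto-z_i$ we arrive at
\begin{equation}\label{eq:double}
e^{-t^2/2}G=\sum_{n,p\ge0}\frac{(-1)^{n+p}}{n!\,p!}\int_{\Sigma_r^p\times\Sigma_\rho^n}
C(z)C(w)\prod_{i,l}\Big(\frac{1+z_iw_l}{z_i+w_l}\Big)^2
\prod_if_j(z_i)\,d\omega(z_i)\prod_l\tilde f_k(w_l)\,d\omega(w_l).
\end{equation}

Finally, apply \eqref{eq:cauchy} to $u=(z_1,\dots,z_p,-1/w_1,\dots,-1/w_n)$. Dividing the last $n$ rows by the numbers $-w_l$ and the last $n$ columns by the numbers $w_l$ gives
\[
C(z)C(w)\prod_{i,l}\Big(\frac{1+z_iw_l}{z_i+w_l}\Big)^2
=\det\begin{pmatrix}
\big[\frac1{1-z_iz_{i'}}\big]&\big[\frac1{z_i+w_{l'}}\big]\\[2mm]
\big[\frac{-1}{w_l+z_{i'}}\big]&\big[\frac1{1-w_lw_{l'}}\big]
\end{pmatrix}.
\]
Thus \eqref{eq:double} is the Fredholm series of the bounded kernel $K$, arranged by the number of variables on each circle, and it converges absolutely. This proves \eqref{eq:exact}.

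Now fix $t,r,\rho$. As $k\to\infty$, we have $\tilde f_k\to0$ uniformly on $\Sigma_\rho$. As $j\to\infty$, we have $f_j\to0$ on $\Sigma_r$ and $\tilde f_k\to f_k$ on $\Sigma_\rho$, again uniformly. Lemma~\ref{lem:had} gives \eqref{eq:marg}. \qed

\section{Airy regime}\label{sec:airy}

For $c=1,2$, let $\Gamma_c$ be the line $\{c+is:s\in\mathbb R\}$ with the measure $ds/2\pi$. For $0<\eps\le1$ define
\begin{gather*}
W_\eps(u;x):=\exp\big(-xu+2\eps^{-3}(\sinh\eps u-\eps u)\big)\,1_{\{|\im u|\le\pi/\eps\}},\\
A_\eps(u,v):=\frac{\eps}{2\sinh(\eps(u+v)/2)},\qquad
B_\eps(u,v):=\frac1{\cosh(\eps(u-v)/2)}.
\end{gather*}
For $\eps=0$ define $W_0(u;x):=e^{u^3/3-xu}$, $A_0(u,v):=1/(u+v)$ and $B_0:=1$. Given $x,x'\in\mathbb R$ and a coupling constant $\tau\in\mathbb C$, set
\[
K_{\eps,\tau}:=\begin{pmatrix}
W_\eps(\xi;x')A_\eps(\xi,\xi')&\tau\,W_\eps(\xi;x')B_\eps(\xi,\eta')\\[1mm]
-W_\eps(\eta;x)B_\eps(\eta,\xi')&W_\eps(\eta;x)A_\eps(\eta,\eta')
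\end{pmatrix},\qquad
\Phi_\eps(\tau):=\det(I-K_{\eps,\tau})_{\Gamma_1\cup\Gamma_2},
\]
where $\xi,\xi'\in\Gamma_1$ and $\eta,\eta'\in\Gamma_2$. Below, $C$ denotes constants that depend only on $L$.

\begin{lemma}\label{lem:est}
Let $0\le\eps\le1$, $|\tau|\le1$ and $x,x'\ge-L-1$. With $g(u)=Ce^{-(\im u)^2/5}$ and $h(v)=(1+|\im v|)^3$,
\[
|K_{\eps,\tau}(u,v)|\le g(u)h(v),\qquad |K_{\eps,\tau}(u,v)-K_{0,\tau}(u,v)|\le\eps^2g(u)h(v).
\]
Consequently $\Phi_\eps$ is holomorphic in the unit disk, and $|\Phi_\eps-\Phi_0|\le C\eps^2$ there.
\end{lemma}

\begin{proof}
Let $\eps>0$, and let $u=c+is$ with $c\in\{1,2\}$ and $|s|\le\pi/\eps$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$,
\[
\log|W_\eps(u;x)|=-xc+2\eps^{-3}(\sinh\eps c-\eps c)-2\eps^{-3}\sinh(\eps c)(1-\cos\eps s)\le C-\frac{s^2}3.
\]
Also $\log|W_0(u;x)|=c^3/3-xc-cs^2\le C-s^2/3$ for all $s$. As $|\eps u|\le\pi+2$, Taylor's formula shows that the exponents in $W_\eps$ and $W_0$ differ by at most $C\eps^2|u|^5$. Hence $|W_\eps-W_0|\le C\eps^2|u|^5e^{-s^2/3}$ for $|s|\le\pi/\eps$. For $|s|>\pi/\eps$ we have $|W_\eps-W_0|=|W_0|\le\eps^2s^2|W_0|$. Thus, for all $s$,
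\begin{equation}\label{eq:W}
|W_\eps|,\ |W_0|\le Ce^{-s^2/3},\qquad |W_\eps-W_0|\le C\eps^2e^{-s^2/4}.
\end{equation}

Both $|\sinh\zeta|$ and $|\cosh\zeta|$ are at least $|\re\zeta|$. So $|A_\eps|,|A_0|\le1/2$ when $u,v$ lie on the same line, and $|B_\eps|\le2/\eps$ when they lie on different lines. In these two respective cases, $|u+v|\ge2$ and $|u-v|\ge1$, and we claim that
\begin{equation}\label{eq:AB}
|A_\eps-A_0|\le C\eps^2|u+v|^3,\qquad |B_\eps-B_0|\le C\eps^2|u-v|^3.
\end{equation}
If $\eps|u\pm v|\le1$, this is Taylor's formula. Otherwise $\eps^2|u\pm v|^3\ge1/\eps$, while the left-hand sides are at most $3/\eps$.

Since $|u\pm v|\le4(1+|\im u|)(1+|\im v|)$, the kernel bounds follow from \eqref{eq:W} and \eqref{eq:AB}. By Lemma~\ref{lem:had}, $\Phi_\eps$ is a uniformly convergent series of polynomials in $\tau$, and $|\Phi_\eps-\Phi_0|\le C\eps^2$.
\end{proof}

The limit $\Phi_0$ is explicit. The next lemma is proved in Section~\ref{sec:model}.

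\begin{lemma}\label{lem:model}
We have $\Phi_0(\tau)=F(x)F(x')+4\tau F'(x)F'(x')$. The functions $F'$ and $F''$ are bounded on $[-L-1,\infty)$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $t$ be large and set
\[
\eps=t^{-1/3},\qquad k=\lfloor t+2^{-1}xt^{1/3}\rfloor,\qquad j=\lfloor t+2^{-1}x't^{1/3}\rfloor.
\]
Then $2k+1=2t+x_t/\eps$, $2j+1=2t+x'_t/\eps$ and $m\ge t$. Throughout this section, $\Phi_\eps$ and $\Phi_0$ are taken with the parameters $x_t,x'_t\ge-L-1$.

In Proposition~\ref{prop:exact} choose $r=e^{-\eps}$ and $\rho=e^{-2\eps}$. Substitute $z=e^{-\eps\xi}$ and $w=e^{-\eps\eta}$, where $\xi\in\Gamma_1$ and $\eta\in\Gamma_2$ have imaginary parts in $[-\pi/\eps,\pi/\eps]$. Then $d\omega=\eps\,ds/2\pi$, and
\begin{gather*}
f_j(z)=e^{-\eps\xi}W_\eps(\xi;x'_t),\qquad f_k(w)=e^{-\eps\eta}W_\eps(\eta;x_t),\\
\frac{\eps}{1-zz'}=e^{\eps(\xi+\xi')/2}A_\eps(\xi,\xi'),\qquad
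\frac{\eps}{z+w}=\frac\eps2\,e^{\eps(\xi+\eta)/2}B_\eps(\xi,\eta).
\end{gather*}
The formula for $\eps/(1-ww')$ is analogous. A Fredholm series does not change when the kernel is multiplied by $\kappa(u)/\kappa(v)$. Take $\kappa(u)=e^{\eps u/2}$ on $\Gamma_1$ and $\kappa(u)=2\eps^{-1}e^{\eps u/2}$ on $\Gamma_2$. The kernel in \eqref{eq:exact} then becomes $K_{\eps,\eps^2/4}$, with its second block row divided by $1-w^{2m}$. Since $|w^{2m}|\le e^{-4t^{2/3}}=O(\eps^4)$, Lemmas~\ref{lem:had} and~\ref{lem:est} give
\begin{equation}\label{eq:joint}
\Prob\{\CR_t\le k,\ \NE_t\le j\}=\Phi_\eps(\eps^2/4)+O(\eps^4).
\end{equation}
The kernel $K_{\eps,0}$ is block triangular, so its Fredholm series is the product of those of its diagonal blocks. The same substitution in \eqref{eq:marg} therefore gives
\begin{equation}\label{eq:prod}
\Prob\{\CR_t\le k\}\,\Prob\{\NE_t\le j\}=\Phi_\eps(0).
\end{equation}

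By Lemma~\ref{lem:est}, the function $\Phi_\eps(\tau)-\Phi_0(\tau)-\Phi_\eps(0)+\Phi_0(0)$ is holomorphic in the unit disk and bounded by $2C\eps^2$. It vanishes at $0$, so by the Schwarz lemma it is bounded by $2C\eps^2|\tau|$. Taking $\tau=\eps^2/4$ and using Lemma~\ref{lem:model}, we find
\[
\Phi_\eps(\eps^2/4)-\Phi_\eps(0)=\Phi_0(\eps^2/4)-\Phi_0(0)+O(\eps^4)=\eps^2F'(x_t)F'(x'_t)+O(\eps^4).
\]
Together with \eqref{eq:joint} and \eqref{eq:prod}, this is \eqref{eq:sharp}. Finally, \eqref{eq:BJ} follows from \eqref{eq:xt} and the boundedness of $F'$ and $F''$. All constants depend only on $L$. \qed

\section{A model determinant: proof of Lemma~\ref{lem:model}}\label{sec:model}

For $c=1,2$ we have $\Ai(x)=\int_{\Gamma_c}W_0(\xi;x)\,ds/2\pi$. Insert this in the Fredholm series of \eqref{eq:FS}, with one variable $\xi_a$ for each row. The $p\times p$ determinant in that series becomes
\[
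\det[\Ai(x+u_a+u_b)]=\int_{\Gamma_c^p}\det\big[e^{-(\xi_a+\xi_b)u_b}\big]\prod_aW_0(\xi_a;x)\,\frac{ds_a}{2\pi}.
\]
The integrand is absolutely integrable in all variables. Integrating column $b$ over $u_b\in(0,\infty)$ yields
\begin{equation}\label{eq:Fseries}
F(x)=\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{\Gamma_c^p}\det\mathsf A_\xi\prod_aW_0(\xi_a;x)\,\frac{ds_a}{2\pi},
\qquad \mathsf A_\xi:=\Big[\frac1{\xi_a+\xi_b}\Big]_{a,b=1}^p.
\end{equation}
Each derivative in $x$ inserts a factor $-\sum_a\xi_a$, whose modulus is at most $\prod_a(1+|\xi_a|)$. By Hadamard's inequality and \eqref{eq:W}, termwise differentiation is legitimate, and $F'$ and $F''$ are bounded on $[-L-1,\infty)$.

Let $\one$ denote a column of ones, and let $\Xi=\operatorname{diag}(\xi_a)$. When the $\xi_a$ are distinct, the Cauchy matrix $\mathsf A_\xi$ is invertible. Multiplying $\Xi\mathsf A_\xi+\mathsf A_\xi\Xi=\one\one^T$ by $\mathsf A_\xi^{-1}$ and taking the trace gives $\one^T\mathsf A_\xi^{-1}\one=2\sum_a\xi_a$. Hence, by taking the Schur complement, we have almost everywhere
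\begin{align*}
\det\begin{pmatrix}\mathsf A_\xi&\tau\one\one^T\\-\one\one^T&\mathsf A_\eta\end{pmatrix}
&=\det\mathsf A_\xi\,\det\Big(\mathsf A_\eta+\tau\,(\one^T\mathsf A_\xi^{-1}\one)\,\one\one^T\Big)\\
&=\det\mathsf A_\xi\,\det\mathsf A_\eta\,\Big(1+4\tau\sum_a\xi_a\sum_b\eta_b\Big).
\end{align*}
The series for $\Phi_0(\tau)$ is obtained by integrating the left-hand side against $\prod_{a=1}^pW_0(\xi_a;x')\prod_{b=1}^nW_0(\eta_b;x)$ and summing with the coefficients $(-1)^{p+n}/(p!\,n!)$. By \eqref{eq:Fseries} and its derivative, the right-hand side gives $F(x)F(x')+4\tau F'(x)F'(x')$. \qed

\begin{thebibliography}{99}

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \textit{An Introduction to Random Matrices}, Cambridge Univ. Press, 2010.

\bibitem{BJ} J. Baik and R. Jenkins, Limiting distribution of maximal crossing and nesting of Poissonized random matchings, \textit{Ann. Probab.} \textbf{41} (2013) 4359--4406.

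\bibitem{BL} J. Baik and Z. Liu, Discrete Toeplitz/Hankel determinants and the width of non-intersecting processes, \textit{Int. Math. Res. Not.} (2014); arXiv:1212.4467.

\bibitem{BR} J. Baik and E. M. Rains, The asymptotics of monotone subsequences of involutions, \textit{Duke Math. J.} \textbf{109} (2001) 205--281.

\bibitem{BC} E. Basor and B. Conrey, Factoring determinants and applications to number theory, arXiv:2306.13635.

\bibitem{BE} E. L. Basor and T. Ehrhardt, Determinant computations for some classes of Toeplitz-Hankel matrices, \textit{Oper. Matrices} \textbf{3} (2009) 167--186; arXiv:0804.3073.

\bibitem{BM} E. Basor and K. E. Morrison, Determinant formulas for finite Toeplitz plus Hankel matrices with rational symbols, arXiv:2506.16613.

\bibitem{Bor10} F. Bornemann, Asymptotic independence of the extreme eigenvalues of Gaussian unitary ensemble, \textit{J. Math. Phys.} \textbf{51} (2010) 023514; arXiv:0902.3870.

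\bibitem{Bor23} F. Bornemann, Asymptotic expansions relating to the lengths of longest monotone subsequences of involutions, arXiv:2306.03798.

\bibitem{BO} A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, \textit{Integral Equations Operator Theory} \textbf{37} (2000) 386--396.

\bibitem{BG} D. Bump and A. Gamburd, On the averages of characteristic polynomials from classical groups, \textit{Comm. Math. Phys.} \textbf{265} (2006) 227--274.

\bibitem{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, Crossings and nestings of matchings and partitions, \textit{Trans. Amer. Math. Soc.} \textbf{359} (2007) 1555--1575.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, Autocorrelation of random matrix polynomials, \textit{Comm. Math. Phys.} \textbf{237} (2003) 365--395.

\bibitem{FS} P. L. Ferrari and H. Spohn, A determinantal formula for the GOE Tracy--Widom distribution, \textit{J. Phys. A} \textbf{38} (2005) L557--L561.

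\bibitem{GC} J. S. Geronimo and K. M. Case, Scattering theory and polynomials orthogonal on the unit circle, \textit{J. Math. Phys.} \textbf{20} (1979) 299--310.

\bibitem{Gr} D. J. Grabiner, Random walk in an alcove of an affine Weyl group, and non-colliding random walks on an interval, \textit{J. Combin. Theory Ser. A} \textbf{97} (2002) 285--306.

\bibitem{TW} C. A. Tracy and H. Widom, On orthogonal and symplectic matrix ensembles, \textit{Comm. Math. Phys.} \textbf{177} (1996) 727--754.

\end{thebibliography}

\end{document}
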